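\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\tG}{\widetilde G}
\newcommand{\tg}{\widetilde\gamma}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[The span of Grassmann manifolds]{The span of oriented and unoriented Grassmann manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{primary 57R25, secondary 55N34, 55R25, 57R42}
\keywords{Vector field, span, characteristic rank, Grassmann manifold.}

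\begin{abstract}
We study the vector field problem for the Grassmann manifold $G_{n,k}$ and its oriented
double cover $\tG_{n,k}$, with $k$ and $n-k$ odd and $3\le k\le n-k$. The first part shows that
the stable span of $\tG_{n,k}$ lies between $n-k$ and $n+2\log_2n+1$, and that so does the span
if $\binom{n-1}{k-1}$ is even. The second part shows that the span of $G_{n,k}$ is less than
$48\log_2n+60$, and at least $\lfloor\nu/4\rfloor$ if $2^\nu$ divides $\binom nk$. For almost all
$(n,k)$, this determines both spans up to a constant factor: the first is linear in $n$, and
the second is logarithmic.
\end{abstract}

\maketitle

\section{Introduction and some preliminaries}\label{sec:intro}

For a smooth closed connected manifold $M$, the {\em span} of $M$, written $\spn(M)$, is the
greatest number of everywhere linearly independent vector fields on $M$. The {\em stable span}
$\spn^0(M)$ is the greatest $r$ such that $TM\oplus\R^N$ has $r+N$ independent sections; this
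does not depend on $N\ge1$. The vector field problem asks for $\spn(M)$. Adams \cite{adams}
proved that $\spn(S^{n-1})=\rho(n)-1$, where $\rho(n)$ is the Radon--Hurwitz number. Writing
$\nu_2$ for the $2$-adic valuation, we have $2\nu_2(n)\le\rho(n)\le2\nu_2(n)+2$.

Let $G_{n,k}$ be the Grassmann manifold of $k$-planes in $\R^n$, with canonical bundle $\gamma$.
Let $\tG_{n,k}$ be the manifold of oriented $k$-planes, with canonical bundle $\tg$. Put $l=n-k$.
Both manifolds have dimension $d=kl$. If $d$ is even, their Euler characteristics are nonzero,
and both spans vanish. If $d$ is odd, the construction of Leite and Miatello \cite{lm} gives
\begin{equation}\label{eq:lm}
\rho(n)-1\le\spn(G_{n,k})\le\spn(\tG_{n,k})\le\spn^0(\tG_{n,k}).
\end{equation}
Upper bounds, and exact values in special cases, have been obtained from Stiefel--Whitney
classes and semi-characteristics; see \cite{korbas86} and the surveys \cite{kz}, \cite{sankaran}.
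To our knowledge, \eqref{eq:lm} is the best general lower bound so far, and the order of
magnitude of neither span was known in general.

Our starting point is the characteristic rank of $\tg$, the greatest $q$ such that all
$\Z_2$-cohomology classes of $\tG_{n,k}$ of degree at most $q$ are polynomials in the classes
$w_i(\tg)$. Korba\v s \cite{korbas15} observed that it is at least $l-1$ and improved on this
bound; for later work, see \cite{pr}, \cite{mw}. By the Gysin sequence and Poincar\'e duality, the
bound $l-1$ says that all polynomials in the $w_i(\tg)$ vanish in degrees above $d-l$. So
Stiefel--Whitney classes do not prevent $\tG_{n,k}$ from having $l$ vector fields.

In Section \ref{sec:oriented}, we prove that for odd $k$ these fields always exist stably. If $l$
is odd too and $\binom{n-1}{k-1}$ is even, they exist unstably. We also give an upper bound
$n+O(\log n)$, and an immersion of $\tG_{n,k}$ in $\R^{2d-l}$. In Section \ref{sec:unoriented}, we
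prove that $\spn(G_{n,k})=O(\log n)$ uniformly in $k$, with a lower bound of the same order for
almost all $(n,k)$. We do not obtain exact values in general. The span of $\tG_{n,k}$, as opposed
to its stable span, is not estimated from below beyond \eqref{eq:lm} when $4\mid n$ and
$\binom{n-1}{k-1}$ is odd.

We abbreviate $\xi\otimes\eta$ to $\xi\eta$, and usually omit pullbacks. The dual of the
tautological line bundle over a real projective space is denoted by $L$. The tangent bundle of
$G_{n,k}$ is $\gamma\gamma^\perp$, which equals $n\gamma-\gamma\gamma$ as a virtual bundle.

Let $\xi$ be a vector bundle over a finite complex $X$, and let $X'$ be a subcomplex. We write
$\omega(X,X';\xi)$ for the group of stable homotopy classes of sections of the fibrewise
one-point compactification of $\xi$ that are at infinity over $X'$; see \cite{crabb}, \cite{cj}.
This group vanishes if $\dim X<\rk\xi$. If $\dim X=\rk\xi$, it is the top cohomology group of
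$(X,X')$ with integer coefficients twisted by $w_1(\xi)$. The zero section defines the Euler class
$e(\xi)\in\omega(X;\xi)$, and $e(\xi\oplus\eta)=e(\xi)e(\eta)$. A nowhere zero section $s$ over $X'$
refines it to $e(\xi,s)\in\omega(X,X';\xi)$. We use two standard facts.

\begin{fact}[\cite{hh}, \cite{crabb}, \cite{koschorke}]\label{fact:euler}
If $\xi$ has $r$ everywhere independent sections, then $e(\xi L)=0$ over $X\times\R P^{r-1}$. The
converse holds if $\dim X<2(\rk\xi-r)$.
\end{fact}

\begin{fact}[\cite{bg}]\label{fact:transfer}
Let $\pi$ be a smooth fibre bundle over $X$ whose fibre is closed and has Euler characteristic
$1$, and let $T_\pi$ be its vertical tangent bundle. Then $x\mapsto\pi^*(x)\,e(T_\pi)$ is injective
on $\omega(X,X';\xi)$.
\end{fact}

Indeed, following this map by the Gysin map $\pi_!$ gives multiplication by a stable cohomotopy
class of degree $1$, which is a unit.

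When $k$ and $l$ are both odd, we always write
\[
k=2a+1,\qquad l=2b+1,\qquad n=2m,\qquad\text{so that }m=a+b+1.
\]

\section{On the span of the oriented Grassmann manifold $\tG_{n,k}$}\label{sec:oriented}

Our first main result is the following.

\begin{theorem}\label{thm:oriented}
Let $k$ and $n-k$ be odd, $3\le k\le n-k$, and let $\mu=\nu_2\binom{n-1}{k-1}$. Then
\begin{enumerate}
\item $n-k\le\spn^0(\tG_{n,k})\le n+2\mu+3$;
\item if $\mu>0$, then also $\spn(\tG_{n,k})\ge n-k$;
\item if $\mu=0$ and $n\equiv2\pmod 4$, then $\spn(\tG_{n,k})=1$.
\end{enumerate}
\end{theorem}

By Kummer's theorem, $\mu=\nu_2\binom{a+b}a\le\log_2(m-1)$. Hence, when $\mu>0$, the span lies
between $n/2$ and $n+2\log_2n+1$, and it is asymptotic to $n$ if $k=o(n)$. For example,
\[
n-3\le\spn(\tG_{n,3})\le n+2\nu_2(n-2)+1\qquad(n\equiv2\bmod4,\ n\ge6),
\]
whereas \eqref{eq:lm} provides a single vector field. Part (3) is a direct consequence of a
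theorem of Atiyah. It shows that the hypothesis of Part (2) cannot be omitted.

The proof needs some preparation. Let $k\ge3$ be odd, put $M=\tG_{n,k}$, and let $\pi:P\to M$ be the
projective bundle of $\tg$. Its fibre $\R P^{k-1}$ has Euler characteristic $1$. Let $B=G_{n,k-1}$,
with canonical bundle $U$, and put
\[
\delta=\det U,\qquad\eta=\delta U^\perp,\qquad\varphi=\delta U\oplus\R .
\]
The ranks of $\eta$ and $\varphi$ are $l+1$ and $k$, and $\dim B=(k-1)(l+1)=d-l+k-1$.

A point of $P$ is an oriented $k$-plane together with a line $\lambda$ in it. Taking the orthogonal
complement $U$ of $\lambda$ in this plane defines $p:P\to B$. An orientation of $U\oplus\lambda$ is the
same thing as an isometry $\delta\to\lambda$. Thus $p$ identifies $P$ with the sphere bundle $S(\eta)$.
Over $P$ we have
\begin{equation}\label{eq:bundles}
\tg=U\oplus\delta,\quad T_\pi=\delta U,\quad T_p=\delta\tg^\perp,\quad
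\eta=T_p\oplus\R,\quad TM=\varphi T_p .
\end{equation}

The next proposition is a geometric form of the bound $l-1$ on the characteristic rank.

\begin{proposition}\label{prop:gd}
Let $k\ge3$ be odd and let $l\ge1$ be arbitrary. Every stable vector bundle over $\tG_{n,k}$ induced
from $BSO(k)$ by the classifying map of $\tg$ is represented by a bundle of rank $d-l$. In
particular, $\spn^0(\tG_{n,k})\ge l$, and $\tG_{n,k}$ immerses in $\R^{2d-l}$.
\end{proposition}

\begin{proof}[\rm Proof]
By \eqref{eq:bundles}, the composite $P\to M\to BSO(k)$ factors through $B$ up to homotopy. So for
large $t$ the stable class is represented by a bundle $\xi$ of rank $d-l+t$ with
$\pi^*\xi\cong p^*\beta$, for some bundle $\beta$ over $B$. Now
\[
\dim(B\times\R P^{t-1})=d-l+k+t-2<\rk(\beta L\oplus\delta U).
\]
Hence $e(\beta L)e(\delta U)=0$. Pulling back to $P$ gives $\pi^*e(\xi L)\,e(T_\pi)=0$, so $e(\xi L)=0$ by
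Fact \ref{fact:transfer}. Since $d<2(d-l)$, Fact \ref{fact:euler} gives $t$ independent sections of
$\xi$. The last assertions follow by taking the stable classes $\pm(n\tg-\tg\tg)$ and applying
Hirsch's immersion theorem.
\end{proof}

From now on, $l$ is odd too. For integers $a,b\ge0$, let $\sigma(a,b)$ be the value at $-1$ of the
Gaussian binomial coefficient $\genfrac[]{0pt}{}{a+b}{a}$. It is $0$ if $ab$ is odd. If $ab$ is even, then
\begin{equation}\label{eq:sigma}
\sigma(a,b)=\binom{\lfloor(a+b)/2\rfloor}{\lfloor a/2\rfloor},\qquad
\nu_2(\sigma(a,b))=\nu_2\binom{a+b}a .
\end{equation}
The following identities are well known.

\begin{fact}\label{fact:sym}
Let $I$ run over the $a$-element subsets of $\{1,\dots,a+b\}$, and put
$\Delta_I=\prod_{i\in I,\,j\notin I}(z_i+z_j)/(z_i-z_j)$. Then
\begin{gather*}
\sum_I\Delta_I=\sigma(a,b),\qquad
\sum_I\Big(\sum_{i\in I}z_i\Big)\Delta_I=\sigma(a-1,b)\sum_iz_i\quad(a\ge1),\\
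\sum_I\prod_{i\in I,\,j\notin I}\Big(1+\frac c{z_i-z_j}\Big)=\binom{a+b}a .
\end{gather*}
\end{fact}

Indeed, each sum is symmetric, and its product with the Vandermonde determinant is a polynomial.
So the sums are symmetric polynomials in the $z_i$, of degrees at most $0$, $1$ and $0$. One evaluates
them by letting $z_1\gg z_2\gg\cdots$.

For arbitrary bundles $\varphi$ and $\eta$ of ranks $k$ and $l+1$, the class $w_{d+1}(\varphi\eta-\varphi)$ is a
universal polynomial in their Stiefel--Whitney classes. It vanishes when $\eta$ has a trivial summand,
so it is divisible by $w_{l+1}(\eta)$. Let $R(\varphi,\eta)$ be the quotient polynomial.

\begin{lemma}\label{lem:index}
For the bundles $\varphi$ and $\eta$ over $B$ defined above,
\[
\big\langle w_{k-1}(\delta U)\,R(\varphi,\eta),[B]\big\rangle\equiv\binom{a+b}a\pmod2 .
\]
\end{lemma}

\begin{proof}[\rm Proof of Lemma \ref{lem:index}]
Write $\R^n$ as a sum of $m$ planes $\R^2_i$, and let $(\Z_2)^m$ act by signs on these planes. Its
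cohomology ring is $\Z_2[t_1,\dots,t_m]$, where $t_i$ corresponds to the $i$th sign. For an equivariant
virtual bundle $\xi$, put $W(\xi)=\sum_iw_i(\xi)u^{\rk\xi-i}$, using equivariant classes. For a genuine
bundle, let $\varepsilon(\xi)$ be its top class, the constant term of $W(\xi)$.

A fixed component $C\subset B$ consists of subspaces $U=\bigoplus U_i$ with $U_i\subset\R^2_i$ of prescribed
dimensions. Thus $C=(\R P^1)^S$, where $S=\{i:\dim U_i=1\}$ has even cardinality. On $C$ the weights of
$\eta$ and $\delta U$ have the form $t_i+\sum_{j\in S}t_j$, so they are nonzero. Let $\mathcal N_C$ be the
normal bundle of $C$. The localization formula \cite{ks} expresses our number as
\begin{equation}\label{eq:loc}
\sum_C\Big\langle\frac{\varepsilon(\delta U)}{\varepsilon(\eta)}\cdot
\frac{w_{d+1}(\varphi\eta-\varphi)}{\varepsilon(\mathcal N_C)},[C]\Big\rangle ,
\end{equation}
computed in $H^*(C;\Z_2)\otimes\Z_2(t_1,\dots,t_m)$.

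We claim that each integrand is a square. The representation $\R^n$ is a sum of two copies of one
representation, and $W(\xi\xi)=u^{\rk\xi}W(\Lambda^2\xi)^2$ for any bundle $\xi$. It follows that
$\varepsilon(\delta U)/\varepsilon(\eta)=\varepsilon(\delta U)^2/\varepsilon(\delta\R^n)$ is a square. With
$\xi=U\oplus\delta$, we have $\varphi\eta-\varphi=\xi\R^n-\xi\xi$. So $uW(\varphi\eta-\varphi)$ is a square, and hence
so is its constant term $w_{d+1}(\varphi\eta-\varphi)$. Finally,
$W(\mathcal N_C)=u^{-|S|}W(U\R^n-UU)$ is a square, and so is its constant term. This proves the claim.
Squaring annihilates the positive-degree cohomology of $(\R P^1)^S$. Therefore only the components
with $S=\emptyset$ contribute.

These are the points $U=\bigoplus_{i\in I}\R^2_i$ with $|I|=a$. There $\delta$ is trivial, and
$\varphi\eta-\varphi=UU^\perp+U^\perp-U-\R$. Put $s_i=t_i^2$, $v=u^2$, and
$f_I(v)=\prod_{i\in I,\,h\notin I}(v+s_i+s_h)^2$. The term of \eqref{eq:loc} indexed by $I$ is the sum
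of the residues at the finite poles of
\[
\frac{\prod_{i\in I}s_i}{f_I(0)\prod_{h\notin I}s_h}\cdot
\frac{f_I(v)\prod_{h\notin I}(v+s_h)}{v\prod_{i\in I}(v+s_i)}\,dv .
\]
The residue at $v=0$ is $1$. For $i\in I$, the residue at $v=s_i$ is
\[
\prod_{j\ne i}\frac{s_j}{s_i+s_j}\cdot
\prod_{i'\in I\setminus\{i\},\ h\notin I}\Big(1+\frac{s_i}{s_{i'}+s_h}\Big)^2 .
\]
For fixed $i$, Fact \ref{fact:sym} shows that the second factors sum to $\binom{m-1}{a-1}$ modulo $2$ as $I$
runs over the sets containing $i$. The first factors sum over $i$ to $1$, by Lagrange interpolation.
So \eqref{eq:loc} equals $\binom ma+\binom{m-1}{a-1}\equiv\binom{m-1}a$.
\end{proof}

We can now prove the theorem. The upper bound uses the integrality method of Mayer \cite{mayer}. The
idea of comparing span and stable span through an index in $\Z_2$ is taken from Koschorke \cite{koschorke}.

\begin{proof}[\rm Proof of Theorem \ref{thm:oriented}]
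\underline{Part (1)}. The lower bound is contained in Proposition \ref{prop:gd}. For the upper bound,
embed $Q=\tG_{n-2,k-1}$ in $M$ by adding a fixed line. Let $U$ now denote the canonical bundle over $Q$,
and $U^\perp$ its complement in $\R^{n-2}$. Then
\[
TM|_Q=(U\oplus\R)(U^\perp\oplus\R)\cong TQ\oplus\R^{n-1}.
\]
The manifold $Q$ has dimension $4ab$. It is spin, since $U$ and $U^\perp$ are oriented and of even rank.

Suppose that $\spn^0(M)=n-1+s$ with $s>0$. Then $TQ$ is stably equivalent to a spin bundle $\beta$ of rank
$4ab-s$. For a complex bundle $\xi$ over $Q$, consider the twisted signature
\[
\operatorname{sign}(Q;\xi)=\Big\langle\operatorname{ch}(\xi)\,2^{2ab}\prod\cosh(x_i/2)\,\widehat A(Q),[Q]\Big\rangle,
\]
where the $x_i^2$ are the Pontryagin roots of $Q$. The spinor bundle $\Delta(\beta)$ has Chern character
$2^{\lfloor(4ab-s)/2\rfloor}\prod\cosh(x_i/2)$. Hence $\operatorname{sign}(Q;\xi)$ is $2^{\lceil s/2\rceil}$ times the
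index of the Dirac operator twisted by $\xi\otimes\Delta(\beta)$.

We compute two such signatures by localization for the maximal torus of $SO(n-2)$, with coordinates
$t_1,\dots,t_{a+b}$. Each $a$-element set $I$ gives two fixed points, with weights $t_i\pm t_j$
($i\in I$, $j\notin I$). With $z_i=2\cosh t_i$, we have
\[
\coth\frac{t_i-t_j}2\,\coth\frac{t_i+t_j}2=\frac{z_i+z_j}{z_i-z_j},\qquad
\operatorname{ch}(U\otimes\C)=\sum_{i\in I}z_i .
\]
Applying Fact \ref{fact:sym} and then putting $t_i=0$, we obtain
\[
\operatorname{sign}(Q;\C)=\pm2\sigma(a,b),\qquad
\operatorname{sign}(Q;U\otimes\C)=\pm4(a+b)\sigma(a-1,b).
\]
By \eqref{eq:sigma}, the first number has valuation $\mu+1$ if $ab$ is even, and the second has valuation
$\mu+2$ if $ab$ is odd. Thus $s\le2\mu+4$.

\underline{Part (2)}. Choose $\varphi^\perp$ with $\varphi\oplus\varphi^\perp=\R^N$, $N\ge2$. We take it to be
induced from a finite Grassmannian that approximates $BO(k)$ in degrees up to $d+1$. Put
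$\beta=\varphi\eta\oplus\varphi^\perp$. By \eqref{eq:bundles}, over the sphere bundle $S=S(\eta)=P$ we have
$\beta=TM\oplus\R^N$. Let $D$ be the disc bundle of $\eta$; its dimension is $d+k$.

Let $X=\R P^{l+N-1}$. The last $N$ coordinates form a section $s$ of $\R^NL$, which vanishes transversally
along $\R P^{l-1}$. It is nowhere zero on the complementary subspace $X'=\R P^{N-1}$. Thus we have a class
\[
\Gamma=e(\beta L,s)\,e(\delta U)\in\omega(D\times X,\,S\times X';\,\beta L\oplus\delta U).
\]
We shall prove that $\Gamma=0$.

First restrict $\Gamma$ to $(D\times X',S\times X')$. This is a connected manifold with its boundary, and its
dimension $d+k+N-1$ equals the rank of $\beta L\oplus\delta U$. On $X'$, the first Stiefel--Whitney class of
this bundle is $(d+N)w_1(L)$, while that of the manifold is $Nw_1(L)$. These differ, because $d$ is odd.
So the restriction lies in a group $\Z_2$, and it is given by the relative Euler number modulo $2$.

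To compute that number, integrate the mod $2$ reduction of $e(\beta L,s)$ over $X'$. The result lies in
$H^{d+1}(D,S;\Z_2)$, so it is the Thom class of $\eta$ times a class $R'\in H^{d-l}(B;\Z_2)$. Passing to
absolute cohomology gives
\[
R'\,w_{l+1}(\eta)=w_{d+1}(\beta)=w_{d+1}(\varphi\eta-\varphi).
\]
The construction of $R'$ is natural in $\varphi$, $\varphi^\perp$ and $\eta$. It can therefore be carried out over a
product of finite Grassmannians approximating $BO(k)\times BO(l+1)$. There, multiplication by
$w_{l+1}(\eta)$ is injective in degree $d-l$. Hence $R'=R(\varphi,\eta)$, and the Euler number is the number in
Lemma \ref{lem:index}. It vanishes because $\mu>0$.

By the exact sequence of the triple $(D\times X,D\times X',S\times X')$, the class $\Gamma$ now comes from
\[
\omega(D\times X,D\times X';\beta L\oplus\delta U)\cong\omega(B\times X,B\times X';\beta L\oplus\delta U).
\]
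This group is zero, since $\dim(B\times X)=d+k+N-2$. So $\Gamma=0$.

Restrict $\Gamma$ to $(S\times X,S\times X')$ and apply Fact \ref{fact:transfer}. We find that
$e((TM\oplus\R^N)L,s)$ vanishes on $(M\times X,M\times X')$. The quotient $X/X'$ is the Thom space of $\R^NL$
over $\R P^{l-1}$. Under the resulting excision isomorphism, this class corresponds to $e(TM\otimes L)$ over
$M\times\R P^{l-1}$. Since $d<2(d-l)$, Fact \ref{fact:euler} gives $l$ independent vector fields on $M$.

\underline{Part (3)}. Here $d\equiv1\pmod4$. The rational Poincar\'e polynomial of $M$ is $1+t^{n-1}$ times
the Gaussian binomial coefficient $\genfrac[]{0pt}{}{a+b}{a}$ evaluated at $t^4$. So the sum of the
even-degree Betti numbers is $\binom{a+b}a$, which is odd. By Atiyah \cite{atiyah}, this sum is even for any
closed oriented manifold of dimension $1$ modulo $4$ with two independent vector fields. Together with
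\eqref{eq:lm}, this finishes the proof.
\end{proof}

\section{On the span of the Grassmann manifold $G_{n,k}$}\label{sec:unoriented}

Almost all the vector fields found above are lost on passing to $G_{n,k}$.

\begin{theorem}\label{thm:unoriented}
Let $k$ and $n-k$ be odd and at least $3$, and let $\nu=\nu_2\binom nk$. Then
\begin{enumerate}
\item $\spn(G_{n,k})\ge\lfloor\nu/4\rfloor$;
\item $\spn(G_{n,k})<48\log_2n+60$.
\end{enumerate}
\end{theorem}

The constants have not been optimized. By \eqref{eq:lm}, the order of the upper bound is attained for every
odd $k$ when $n$ is a power of $2$. It is also attained typically. Indeed, $\nu$ is the number of carries in
the binary addition of $k$ and $l$, and a carry occurs wherever both numbers have the digit $1$. For almost
all pairs this happens in about a quarter of the positions, and then $\mu>0$ as well. Theorems
\ref{thm:oriented} and \ref{thm:unoriented} therefore give the following.

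\begin{corollary}
There are constants $c_1,c_2>0$ such that, for a set of pairs $(k,n-k)$ of density one among the pairs of
odd positive integers,
\begin{gather*}
c_1\log n\le\spn(G_{n,k})\le c_2\log n,\\
n/2\le\spn(\tG_{n,k})\le n+2\log_2n+1 .
\end{gather*}
\end{corollary}

We prepare first for the lower bound. Fix $r\ge1$ and put $\PP=\R P^{r-1}$. For a bundle $Z\to\PP$ of closed
manifolds with vertical tangent bundle $T_Z$, let $\theta(Z)=e(T_ZL)$. By fibrewise duality \cite{cj},
$\theta(Z)$ is a homotopy class of sections of the fibrewise Thom spectrum $Z^\natural$ of $T_ZL-T_Z$ over
$\PP$. We have $\theta(Z\times_\PP Z')=\theta(Z)\wedge\theta(Z')$. If the fibre of $Z$ is connected, then over a
point of $\PP$ the class $\theta(Z)$ is the Euler characteristic of the fibre, in a group $\Z$.

\begin{lemma}\label{lem:nil}
Let $Z_0=M_0\times\PP$, where $M_0$ is closed, connected and odd-dimensional. Let $Z_1,\dots,Z_p$ have connected
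fibres of even Euler characteristic, and put $\theta=\theta(Z_0)\wedge\dots\wedge\theta(Z_p)$. Then
$2^{r-1}\theta=0$. If $p\ge r(r+1)$, then $\theta=0$.
\end{lemma}

\begin{proof}[\rm Proof of Lemma \ref{lem:nil}]
The class $\theta(Z_0)$ is defined over $\R P^\infty$ and vanishes over a point. For $i>0$, the group
$H^i(\R P^\infty)$ with any local coefficients is annihilated by $2$. By obstruction theory and induction,
$2^i\theta(Z_0)$ vanishes over $\R P^i$. This proves the first assertion.

It also shows that $\theta(Z_0)$ factors through the constant Moore spectrum $\mathcal M$ modulo $2^{r+1}$. So for
the second assertion it suffices to prove that
\[
\mathrm{id}\wedge\theta(Z_1)\wedge\dots\wedge\theta(Z_p):
\mathcal M\to\mathcal M\wedge Z_1^\natural\wedge\dots\wedge Z_p^\natural
\]
is null. The identity of $\mathcal M$ has order $2^{r+1}$. Smashing it with $r+1$ of the classes $\theta(Z_j)$
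therefore gives a map that is null on each fibre. Our map factors through a composite of $r$ such maps,
smashed with identities. As $\PP$ is covered by $r$ contractible open sets, this composite is null.
\end{proof}

For the upper bound we use a cohomology theory of height $2$ on a product of projective spaces, following
an idea of Astey \cite{astey} and Davis \cite{davis}. Let $C$ be the elliptic curve $Y^2+u_1XY+Y=X^3$ over
$E_0=W(\mathbb F_4)[[u_1]]$, and let $E$ be the associated Morava $E$-theory. It is even and periodic, and its
formal group law $F$ is that of $C$ in the coordinate $-X/Y$. We have $E^0(\R P^\infty)=E_0[[y]]/([2](y))$,
where $y$ is the Euler class of $L\otimes\C$.

Let $\OO$ be the ring of Drinfeld level $2$ structures on $F$; see \cite{drinfeld}, \cite{strickland}. It is a
regular local ring of dimension two, finite and flat over the domain $E_0[[y]]/([2](y)/y)$. Its maximal ideal
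$\mathfrak m$ is generated by two points $x,y$ of order two. With $w=x+_Fy$, we have
\begin{equation}\label{eq:two}
[2](z)=\text{unit}\cdot z(z-x)(z-y)(z-w)\quad\text{in }\OO[[z]].
\end{equation}
In particular, $2$ is a unit times $xyw$, so its $\mathfrak m$-adic order is $3$.

We need the $\sigma$-orientation of Ando, Hopkins and Strickland \cite{ahs}, in its extension to string
bundles \cite{hopkins}, \cite{ahr}. For a character $\psi$ of a torus $\mathbb T$ of rank $N$, we also write
$\psi$ for its Euler class in $E^0(B\mathbb T)$ and for the corresponding homomorphism $C^N\to C$.

\begin{fact}\label{fact:string}
There is a multiplicative $E$-orientation of string bundles with the following property. Let
$\Xi=\sum n_\psi\psi$ be a virtual complex representation of $\mathbb T$ with
$\operatorname{ch}_0=\operatorname{ch}_1=\operatorname{ch}_2=0$. Let $u_\Xi\in E^0(B\mathbb T)^\times$ be the ratio of its
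string Thom class to its complex Thom class. Then $u_\Xi\prod_{\psi\ne1}\psi^{n_\psi}$ is the expansion at the
origin of a rational function on $C^N$ with divisor $\sum_{\psi\ne1}n_\psi[\ker\psi]$.
\end{fact}

The next lemma is a $2$-primary form of the rigidity of the elliptic genus of a Grassmannian; compare
\cite{bt}, \cite{hs}.

\begin{lemma}\label{lem:rigid}
Let $a'\ge0$ and $b\ge1$, with $a'b$ even, and put $N=a'+b$. Let $\Pi$ be an oriented $2N$-plane bundle over
a finite complex $\mathcal B$ whose integral cohomology is free and concentrated in even degrees. Let $q$ be the
bundle of oriented $2a'$-planes in $\Pi$, with vertical tangent bundle $V$. Then $VL-V$ has an
$E$-orientation for which the class
\[
g=q_!\,e(VL)\in E^0(\mathcal B\times\R P^\infty)
\]
satisfies $yg=y\kappa$. Here $\kappa\in E^0(\R P^\infty)$ is a class whose image in $\OO$ is a unit times
$2\sigma(a',b)$.
\end{lemma}

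\begin{proof}[\rm Proof of Lemma \ref{lem:rigid}]
If $a'=0$, then $q$ is a trivial double covering and $g=2$. Let $a'>0$. We work with the universal bundle
$B(SO(2a')\times SO(2b))\to BSO(2N)$.

Here $V$ is the tensor product of the two canonical bundles, so it is spin, of rank $4a'b$. Thus $V-4a'b$
lifts to the connective cover $ko\langle4\rangle$, and $L-1$ lifts to $ko\langle1\rangle$. Their product lifts to
$ko\langle5\rangle=ko\langle8\rangle$, that is, it has a string structure. Since $4a'bL$ is a complex bundle,
$VL-V$ is $E$-oriented.

Restrict $g$ to $B\mathbb T\times\R P^\infty$, where $\mathbb T\subset SO(2N)$ is the maximal torus, and take its image
in $\OO[[t_1,\dots,t_N]]$. By localization, this image is the sum of the $2\binom N{a'}$ Weyl translates of
\[
\Phi=\frac{e(VL)}{e(V)}=u\prod_\psi\frac{\psi+_Fy}{\psi},
\]
one for each fixed point. Here $u$ is a unit, and $\psi$ runs over the $2a'b$ weights $t_i\pm_Ft_j$ with
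$i\le a'<j$.

We identify $\Phi$ by its divisor. The product of the characters $\psi$ is the square of a character $\zeta$.
Let $\Lambda$ be the standard character of an additional circle, and consider
\[
\Xi=\sum_\psi(\psi-1)(\Lambda-1)-(\zeta-1)(\Lambda^2-1).
\]
It satisfies the hypothesis of Fact \ref{fact:string}, and it restricts to $(V-4a'b)(L-1)$ on
$B\mathbb T\times\R P^\infty$. The groups $H^0(-;\Z_2)$, $H^1(-;\Z_2)$ and $H^3(-;\Z)$ vanish for the pair
$(B\mathbb T\times\R P^\infty,\R P^\infty)$. So the two string structures on this restriction give Thom classes
that differ by a unit from $E^0(\R P^\infty)$.

With $y$ for the moment a free variable, Fact \ref{fact:string} gives a rational function on $C^N\times C$ with
expansion
\[
u_\Xi\cdot\frac{\zeta\,[2](y)}{\zeta+_F[2](y)}\prod_\psi\frac{\psi+_Fy}{\psi\,y}.
\]
Multiply it by $y^{2a'b}$. Divide it by $y^4$ times the second division polynomial of the last factor $C$; this
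divisor has expansion $[2](y)$ times a unit. Now specialize the last variable to the point $y\in\OO$ of order
two. The factors involving $\zeta$ cancel, and we obtain $\Phi$ up to a unit of $\OO$. Thus, over an algebraic
closure of the fraction field of $\OO$, the series $\Phi$ is the expansion of a rational function on $C^N$ with
divisor $\sum_\psi([\psi=y]-[\psi=0])$.

Let $e_1,e_2,e_3$ be the values of the Weierstrass coordinate $X$ at $y,x,w$. Choose $\epsilon$ with
$\epsilon^2=(e_1-e_2)(e_1-e_3)$. Translation by $y$ sends $X-e_1$ to $\epsilon^2/(X-e_1)$. So it changes the sign of
the even function of degree two
\[
Z=\frac{X-e_1+\epsilon}{X-e_1-\epsilon}=1+2\epsilon t^2+\cdots .
\]
Writing $Z_i=Z(t_i)$ and comparing divisors, we get
\[
\Phi=c\prod_{i\le a'<j}\frac{Z_i+Z_j}{Z_i-Z_j}
\]
for a constant $c$. Multiply by $\prod\psi$ and evaluate at the origin. This gives
$c=\text{unit}\cdot(y^4\epsilon^2)^{a'b/2}$. For free variables $s,t$ we have
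\[
X(s)-X(t)=\text{unit}\cdot\frac{(s-_Ft)(s+_Ft)}{s^2t^2}.
\]
Hence $e_1-e_2$ and $e_1-e_3$ are units times $w^2/(x^2y^2)$ and $x^2/(y^2w^2)$. It follows that $y^4\epsilon^2$,
and with it $c$, is a unit of $\OO$. By Fact \ref{fact:sym}, the image of $g$ in $\OO[[t_1,\dots,t_N]]$ is the
constant $2c\,\sigma(a',b)$.

Let $\kappa$ be the restriction of $g$ to $\R P^\infty$. The kernel of $E^0(\R P^\infty)\to\OO$ is generated by
$[2](y)/y$, so it is annihilated by $y$. Therefore $yg=y\kappa$ over $B\mathbb T\times\R P^\infty$. The same equality
then holds for the bundle of flags of oriented $2$-planes in $\Pi$. Pullback from $\mathcal B$ to this flag bundle
is rationally injective, and $E^0(\mathcal B\times\R P^\infty)=E^0(\mathcal B)\otimes_{E_0}E^0(\R P^\infty)$ is
torsion-free. So the equality holds over $\mathcal B\times\R P^\infty$.
\end{proof}

Finally, we recall the classical diagonal Pad\'e approximants of a power of a linear form. For integers
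$H\ge j\ge0$, put
\[
P_j(s,t)=\sum_{i=0}^j\binom{j+H}i\binom{2j-i}js^{j-i}(-t)^i,
\]
and define $Q_j$ in the same way with $-H$ in place of $H$. Then, in $\Z[s,t]$,
\begin{equation}\label{eq:pade}
Q_j\cdot(s-t)^H\equiv P_j\,s^H\pm\binom{H+j}{2j+1}s^{H-j-1}t^{2j+1}\pmod{t^{2j+2}},
\end{equation}
where the last term is absent if $H=j$.

\begin{lemma}\label{lem:pade}
Let $1\le p\le m$, and let $f\in\OO$ satisfy $f\cdot(x-y)^m\in(x^m,y^{2p})$. Then $c_pf\in\mathfrak m^p$, where
$c_p=\binom{2p}p\binom{m+p-1}{2p-1}$.
\end{lemma}

\begin{proof}[\rm Proof of Lemma \ref{lem:pade}]
Take $H=m$ and $(s,t)=(x,y)$ in \eqref{eq:pade}. Put
\[
(f_1,h_1)=(yQ_{p-1},\,yP_{p-1}),\qquad(f_2,h_2)=(Q_p,\,P_p).
\]
These are forms of degree $p$, and $f_i(x-y)^m\equiv h_ix^m\pmod{y^{2p}}$. The form $h_1f_2-h_2f_1$ has degree
$2p$ and is divisible by $y^{2p}$. By \eqref{eq:pade}, it equals $\pm c_py^{2p}$.

Choose $h\in\OO$ with $f(x-y)^m\equiv hx^m\pmod{y^{2p}}$. Since $x$ is not a zero divisor modulo $y^{2p}$, we have
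$fh_i-f_ih\in(y^{2p})$. Thus
\[
\pm c_py^{2p}f=f_2(fh_1-f_1h)-f_1(fh_2-f_2h)\in y^{2p}\,\mathfrak m^p,
\]
and we can cancel $y^{2p}$.
\end{proof}

\begin{proof}[\rm Proof of Theorem \ref{thm:unoriented}]
Put $M=G_{n,k}$.

\underline{Part (1)}. Let $r=\lfloor\nu/4\rfloor$; we may assume that $r\ge1$. Since $\nu\le\log_2n$, we have
$d<2(d-r)$. By Fact \ref{fact:euler}, it suffices to prove that $\theta(M\times\PP)=0$.

Let $s=\lfloor r/2\rfloor+2$ and $q=2^s$. As $\rho(q/2)-1\ge r$, the space $\R^{q/2}$ carries $r$ anticommuting
orthogonal complex structures. Take the sum of two copies of this Clifford module. We obtain skew matrices
$J_v$ on $\R^q$, linear in $v\in\R^r$, with $J_v^2=-|v|^2$.

Write $n=Nq+n_0$ with $0\le n_0<q$. Choose distinct positive numbers $c_1,\dots,c_N$, and put
\[
A_v=0\oplus c_1J_v\oplus\dots\oplus c_NJ_v\quad\text{on}\quad\R^n=\R^{n_0}\oplus(\R^q)^N .
\]
The vector fields defined by the $A_v$ form a section of $TM\otimes L$ over $M\times\PP$. Its zeros are the pairs
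$(\gamma,[v])$ with $\gamma=\gamma_0\oplus\dots\oplus\gamma_N$, where $\gamma_0\subset\R^{n_0}$ is arbitrary and
$\gamma_j\subset\R^q$ is $J_v$-invariant for $j\ge1$.

Fix the dimensions of the $\gamma_j$. Call a block $j\ge1$ {\em empty} if $\gamma_j=0$, {\em full} if $\gamma_j=\R^q$,
and {\em partial} otherwise. Let $N_0$, $N_1$ and $p$ be the numbers of blocks of these three kinds. The
corresponding component of the zero set is a fibre product $Z=Z_0\times_\PP\dots\times_\PP Z_p$. The fibre of $Z_0$
is the Grassmannian of the $\gamma_0$, which has odd dimension because $\dim\gamma_0$ is odd and $n_0$ is even. The
other fibres are complex Grassmannians, with Euler characteristics $\binom{q/2}i$ for some $0<i<q/2$. These are
even, so Lemma \ref{lem:nil} applies to $\theta(Z)$.

The derivative of the section along $Z$ is $\phi\mapsto A_v\phi-\phi A_v$ on $\bigoplus\Hom(\gamma_i,\gamma_j^\perp)$,
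where $\gamma_j^\perp$ is the complement of $\gamma_j$ in its block. For $i,j\ge1$, it is $(c_j-c_i)J_v$ on the
complex-linear maps and $(c_j+c_i)J_v$ on the antilinear maps. For $i=0<j$ it is $\phi\mapsto c_jJ_v\phi$, and for
$j=0<i$ it is $\phi\mapsto-c_i\phi J_v$. Its kernel is therefore $T_Z$, and it identifies the normal bundle
$\mathcal N$ of $Z$ with $\mathcal NL$. This identification gives a map $Z^\natural\to(M\times\PP)^\natural$. The class
$\theta(M\times\PP)$ is the sum of the images of the classes $\theta(Z)$.

Group the components according to $\dim\gamma_0$, the numbers $N_0$ and $N_1$, and the ordered list of the
dimensions of the $\gamma_j$ in the partial blocks. Each group has
\[
K=\frac{N!}{N_0!\,N_1!\,p!}
\]
members. We claim that they all give the same contribution.

Two members differ by a permutation of the blocks that preserves the order of the partial ones. This
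permutation lies in the connected group $SO(n)$, so it acts trivially on $\omega(M\times\PP;TM\otimes L)$. Its only
effect on the contribution is thus to permute the numbers $c_j$. Take the $c_j$ to be increasing. The sign of
$c_j-c_i$ can then change only if one of the blocks $i,j$ is empty or full. In that case the bundle of
complex-linear maps $\gamma_i\to\gamma_j^\perp$ is zero, or one of $\gamma_i$, $\gamma_j^\perp$ is all of $\R^q$. Since $\R^q$
is a double Clifford module, this bundle has the form $\xi\oplus\xi$. On such a bundle, $-1$ is homotopic to the
identity. So the two identifications $\mathcal N\cong\mathcal NL$ are homotopic, which proves the claim.

By Lemma \ref{lem:nil}, it remains to show that $2^{r-1}$ divides $K$ when $p<r(r+1)$. Write $k=N_1q+k'$ and
$l=N_0q+l'$, so that $n'=k'+l'=pq+n_0$. Let $\alpha$ denote the sum of binary digits. It is subadditive, and
$\alpha(n)=\alpha(N)+\alpha(n_0)$, $\alpha(n')=\alpha(p)+\alpha(n_0)$. Hence
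\begin{align*}
\nu=\alpha(k)+\alpha(l)-\alpha(n)&\le\nu_2(K)+\nu_2\binom{n'}{k'}\\
&\le\nu_2(K)+s+\log_2(p+1).
\end{align*}
Therefore $\nu_2(K)\ge4r-(r/2+2)-\log_2(r(r+1))\ge r-1$, as required.

\underline{Part (2)}. Put $p=\lfloor\spn(M)/4\rfloor$. We may assume that $n\ge8$ and $p\ge1$. By \eqref{eq:lm} and
Theorem \ref{thm:oriented}(1), $\spn(M)\le2n$, so $p\le m$. After interchanging $k$ and $l$ if necessary, we may
also assume that $a'b$ is even, where $a'=a-1$.

Let $J$ be an orthogonal complex structure on $\R^n$. Let $\mathcal X$ be the manifold of pairs $(\lambda,U_1)$, where
$\lambda$ is a line and $U_1$ is an oriented $2$-plane orthogonal to $\lambda\oplus J\lambda$. Let $\Pi$ be the orthogonal
complement of $\lambda\oplus J\lambda\oplus U_1$. It is an oriented bundle of rank $2(a'+b)$. It is induced from the
manifold $\mathcal B$ of pairs $(\lambda\oplus J\lambda,U_1)$. The latter is a bundle of complex quadrics over
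$\C P^{m-1}$, so it satisfies the hypothesis of Lemma \ref{lem:rigid}.

Let $q:\mathcal Y\to\mathcal X$ be the bundle of oriented $2a'$-planes $U'$ in $\Pi$. Let $U''$ be the complement of $U'$
in $\Pi$, so that $V=U'U''$. Map $\mathcal Y$ to $M$ by $\gamma=\lambda\oplus U_1\oplus U'$. Then
$\gamma^\perp=J\lambda\oplus U''$ with $J\lambda\cong\lambda$, and over $\mathcal Y$ we have
\[
TM\oplus\R\oplus U_1(\lambda\oplus J\lambda\oplus U_1\oplus U')\cong n\lambda\oplus nU_1\oplus V .
\]
This bundle has $4p$ independent sections. By Fact \ref{fact:euler},
\begin{equation}\label{eq:vanish}
e(n\lambda L)\,e(nU_1L)\,e(VL)=0\quad\text{over }\mathcal Y\times\R P^{4p-1}.
\end{equation}

Regard oriented $2$-planes as isotropic lines in $\R^n\otimes\C$, and let $\mathcal H$ be the hyperplane bundle over
$\C P^{n-1}$. Then $\mathcal X\subset\R P^{n-1}\times\C P^{n-1}$ is the transverse zero set of a section of
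$\mathcal H^2\oplus\mathcal H\lambda\oplus\mathcal H\lambda$, and $\mathcal H$ restricts to $U_1$ as a real bundle. Let $x$ and $z$ be
the Euler classes of $\lambda\otimes\C$ and $\mathcal H$ in $E$-theory.

Pass to $E$-theory in \eqref{eq:vanish}, apply $q_!$, and multiply by $y$. Use Lemma \ref{lem:rigid}, and then
push forward to $\R P^{n-1}\times\C P^{n-1}\times\R P^{4p-1}$. We obtain
\begin{equation}\label{eq:series}
y\kappa\,[2](z)\,(z+_Fx)^2\,(x+_Fy)^m\,(z+_Fy)^n=0 .
\end{equation}
This product of projective spaces is an iterated circle bundle over $\C P^{m-1}\times\C P^{n-1}\times\C P^{2p-1}$,
with Euler classes $[2](x)$ and $[2](y)$. By the two Gysin sequences, the left side of \eqref{eq:series}, viewed as
a power series, lies in the ideal $([2](x),[2](y),x^m,y^{2p},z^n)$ of $E_0[[x,y,z]]$.

Now map to $\OO[[z]]$, where $x$ and $y$ become points of order two. There $z+_Fx$, $z+_Fy$ and $x+_Fy$ are units
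times $z-x$, $z-y$ and $x-y$. By \eqref{eq:two}, we get
\[
2\sigma(a',b)\,y\,(x-y)^m\,h(z)\,(z-y)^n\in(x^m,y^{2p},z^n),
\]
where $h(z)=z(z-x)^3(z-y)(z-w)$ is monic of degree $6$.

Apply \eqref{eq:pade} with $H=n$, $j=6$ and $(s,t)=(z,y)$. Modulo $z^n$, the product $Q_6\cdot(z-y)^n$ is a polynomial
in $z$ of degree $n-7$, with leading coefficient $\pm\binom{n+6}{13}y^{13}$. Multiplying the last relation by $Q_6$
and taking the coefficient of $z^{n-1}$, we obtain
\[
2\sigma(a',b)\binom{n+6}{13}\,y^{14}\,(x-y)^m\in(x^m,y^{2p})\subset\OO .
\]
Since $2$ has $\mathfrak m$-adic order $3$, Lemma \ref{lem:pade} gives
\[
p\le14+3\,\nu_2\left(2\sigma(a',b)\binom{n+6}{13}\binom{2p}p\binom{m+p-1}{2p-1}\right).
\]
All four factors are nonzero. By Kummer's theorem, $\nu_2\binom ij\le\log_2i$ for $0\le j\le i$ and $i\ge1$. So their
valuations are at most $\log_2n-1$, $\log_2n+1$, $\log_2n$ and $\log_2n$, respectively. Thus $p\le14+12\log_2n$, and
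\[
\spn(M)\le4p+3\le48\log_2n+59 .
\]
This completes the proof of Theorem \ref{thm:unoriented}.
\end{proof}

\end{document}
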